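\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed}

\title{Texture-Independent Signatures of the Scotogenic Dirac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive analytic lower bounds on the signals of the scotogenic Dirac model with thermal fermion dark matter $N_1$. They hold for every Yukawa texture, whereas earlier results rest on scans or on similar couplings for the three right-handed neutrinos. We assume standard freeze-out without coannihilation and use leading-order rates. Let $b$ be the fraction of annihilations into right-handed neutrinos. For $b<0.1$, the magnetic moment of $N_1$ exceeds $6.1\times10^{-10}\mu_B$, and the nuclear recoil rate has a floor that does not fall with the dark matter mass. For $b\ge0.1$, we bound the solution of the flavored kinetic equation and find $\Delta N_{\rm eff}\ge0.0468+0.0369\,[F(m_{\nu1}^2/m_*^2)+F(m_{\nu2}^2/m_*^2)]$. Here $m_{\nu1,2}$ are the two smallest neutrino masses, $F$ is an explicit function rising from zero to essentially one, and $m_*$ is proportional to the doublet Yukawa coupling times the scalar trilinear coupling. The present limit $\Delta N_{\rm eff}<0.107$ then requires $m_{\nu1}<1.9\,m_*$. For a TeV-scale spectrum with $y_\Phi=0.1$ and scalar mixing $\sin2\theta=10^{-7}$, this gives $m_{\nu1}<3\times10^{-4}$~eV, which two-body decays tighten to $4\times10^{-5}$~eV. Finally, we give a texture with three massive neutrinos in which only one right-handed neutrino thermalizes. Its collider signature is $W^+W^-+\slashed E_T$.}

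\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Neutrino masses and dark matter (DM) both call for physics beyond the standard model (SM). Scotogenic models relate the two by placing the DM particle in the loop that generates the neutrino mass~\cite{Ma}. Since lepton number violation has not been observed, versions with Dirac neutrinos~\cite{GuSarkar,FarzanMa} deserve the same attention as the Majorana one.

Guo and Han~\cite{GuoHan} mapped out the signatures of the minimal Dirac model with a fermion DM candidate $N_1$. They scanned its two Yukawa matrices, $y_\Phi$ and $y_\chi$, against lepton flavor violation (LFV), DM searches and collider data. In their sample, $N_1$ annihilates mostly into right-handed neutrinos $\nu_R$, and many points escape all the future experiments they considered. LFV and feebly interacting DM in this model were studied further in Refs.~\cite{Hundi,FIMP}.

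Light $\nu_R$ also add to the effective number of neutrinos $N_{\rm eff}$~\cite{AbazajianHeeck,LRX,Biswas,Escalona}. Borah, Das and Nanda~\cite{Borah} computed this effect in the present model, taking similar couplings for the three $\nu_R$ and ignoring flavor effects. Three species that decouple from the SM plasma give $\Delta N_{\rm eff}\ge0.14$. This now conflicts with the limit of Goldstein and Hill~\cite{GoldsteinHill},
\begin{equation}
\Delta N_{\rm eff}<0.107\qquad(95\%~{\rm C.L.}),
\label{eq:limit}
\end{equation}
obtained from primordial abundances, the microwave background and baryon acoustic oscillations (BAO). However, $y_\chi$ is a general complex matrix, and the number of thermalized species is not fixed in advance. Neither a scan nor a flavor-blind calculation can decide what the model must predict.

In this work we answer this question analytically. The relic density fixes the coupling of $N_1$ to one $\nu_R$ flavor. The neutrino masses bound the couplings of the other two flavors from below. The product of these couplings controls the process $N_k\bar N_1\to\nu_R\bar\nu_R$, which is open for every mass spectrum. This leads to our main result, the lower bound on $\Delta N_{\rm eff}$ in Eq.~\eqref{eq:main}, and to the upper bounds on the lightest neutrino mass in Eqs.~\eqref{eq:m1} and \eqref{eq:m1dec}. If $N_1$ annihilates into SM leptons instead, we obtain a floor for direct detection.

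The closest precedent is the work of Hern\'andez, Kekic and L\'opez-Pav\'on~\cite{HKL}. They showed that in the low-scale type-I seesaw all three sterile states thermalize once the lightest neutrino mass exceeds a threshold. We owe the idea of such a threshold to them and to the equilibrium neutrino mass of leptogenesis~\cite{BDP}. In the seesaw, a single Yukawa matrix gives both the masses and the rates. Here there are two independent matrices, and the produced states are effectively massless, so that their flavor coherence must be kept.

Section~\ref{sec:MD} describes the model and bounds $y_\chi$ by the neutrino masses. Section~\ref{sec:LFV} explains why LFV gives no guaranteed signal. Section~\ref{sec:DM} treats the relic density and DM searches, and Section~\ref{sec:DR} derives the bound on dark radiation. Section~\ref{sec:LHC} presents a surviving texture and its collider signature. We conclude in Section~\ref{sec:con}.

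\section{Model Description}\label{sec:MD}

We follow the conventions of Ref.~\cite{GuoHan}. The SM is extended by three $\nu_R$ and by a $Z_2$-odd sector. The latter contains three singlet Dirac fermions $N_k$ with $m_{N1}\le m_{N2}\le m_{N3}$, an inert doublet $\Phi$ and a real singlet $\chi$. A softly broken $Z_3$ forbids the tree-level neutrino mass. The interactions we need are
\begin{equation}
-\mathcal L\supset y_\Phi\overline{F_L}\tilde\Phi N+y_\chi\overline{\nu_R}N\chi+\mu\,\Phi^\dagger H\chi+{\rm h.c.},
\end{equation}
where $F_L$ is the lepton doublet, $\mu>0$ and $\langle H^0\rangle=v=174$~GeV. As in Ref.~\cite{GuoHan}, the components of $\Phi$ have a common mass $m_\phi$, and $N_1$ is the lightest odd particle, with $m_{N1}\ge10$~GeV. The $\chi$--$\Phi$ mixing angle obeys $\sin2\theta=2\sqrt2\mu v/|m_\phi^2-m_\chi^2|$. It is taken to be small, and relative corrections of order $\theta^2$ are dropped.

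Up to an overall sign, the one-loop mass matrix is~\cite{FarzanMa,GuoHan}
\begin{equation}
M_\nu=y_\Phi\Lambda y_\chi^\dagger,\qquad
\Lambda_k=\frac{\sin2\theta\;m_{Nk}}{32\sqrt2\pi^2}\,\big|f_k(m_\phi^2)-f_k(m_\chi^2)\big|,
\label{eq:Mnu}
\end{equation}
where $\Lambda$ is diagonal and
\begin{equation}
f_k(z)=\frac{z}{z-m_{Nk}^2}\ln\frac{z}{m_{Nk}^2}=\int_0^\infty\frac{z\,d\tau}{(\tau+z)(\tau+m_{Nk}^2)}.
\end{equation}
Taking the difference under the integral gives
\begin{equation}
\Lambda_k=\frac{\mu v\,m_{Nk}}{16\pi^2}\int_0^\infty\frac{\tau\,d\tau}{(\tau+m_\phi^2)(\tau+m_\chi^2)(\tau+m_{Nk}^2)}.
\end{equation}
Let $m_>$ and $m_<$ be the larger and the smaller of $m_\chi$ and $m_{Nk}$. We have $\tau\le\tau+m_<^2$ and $(\tau+m_\phi^2)(\tau+m_>^2)\ge(\tau+m_\phi m_>)^2$. The integral is therefore at most $1/(m_\phi m_>)$, and
\begin{equation}
\Lambda_k\le\frac{\mu v}{16\pi^2m_\phi}\,d_k,\qquad d_k\equiv\min\Big(1,\frac{m_{Nk}}{m_\chi}\Big).
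\label{eq:Lambda}
\end{equation}

The same factors $d_k$ will appear in the $\nu_R$ production rate. We therefore define
\begin{equation}
\hat y=y_\chi\,{\rm diag}(d_1,d_2,d_3),\qquad \epsilon=\|y_\Phi\|\,\frac{\mu}{m_\phi},
\end{equation}
where $\|y_\Phi\|$ is the largest singular value of $y_\Phi$. Since $M_\nu=y_\Phi\,{\rm diag}(\Lambda_k/d_k)\,\hat y^\dagger$, Eq.~\eqref{eq:Lambda} implies
\begin{equation}
M_\nu^\dagger M_\nu\preceq\Big(\frac{\epsilon v}{16\pi^2}\Big)^2\hat y\hat y^\dagger .
\end{equation}
Here $A\preceq B$ means that $B-A$ is positive semidefinite. Denote the singular values of $\hat y$ by $\sigma_1\le\sigma_2\le\sigma_3$. For either mass ordering, label the neutrinos so that $m_{\nu1}\le m_{\nu2}\le m_{\nu3}$. The min-max principle then gives
\begin{equation}
\sigma_i\ge\frac{16\pi^2m_{\nu i}}{\epsilon v},\qquad i=1,2,3.
\label{eq:sigma}
\end{equation}

\section{Lepton Flavor Violation}\label{sec:LFV}

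The radiative muon decay has the branching ratio~\cite{GuoHan}
\begin{equation}
{\rm Br}(\mu\to e\gamma)=\frac{3\alpha}{16\pi G_F^2m_\phi^4}\bigg|\sum_k(y_\Phi)_{ek}(y_\Phi^*)_{\mu k}\,j\Big(\frac{m_{Nk}^2}{m_\phi^2}\Big)\bigg|^2,
\label{eq:meg}
\end{equation}
with $j(r)=(1-6r+3r^2+2r^3-6r^2\ln r)/[12(1-r)^4]$. The current limit is $1.5\times10^{-13}$~\cite{MEG}.

For generic textures this makes $y_\Phi$ small. But if $y_\Phi$ is diagonal and invertible, all one-loop LFV amplitudes from the odd sector vanish. The choice $y_\chi^\dagger=\Lambda^{-1}y_\Phi^{-1}M_\nu$ still reproduces any neutrino masses and mixings. Hence LFV neither guarantees a signal nor bounds $\|y_\Phi\|$, and a general analysis must allow annihilation through both Yukawa matrices.

\section{Dark Matter Detection}\label{sec:DM}

\subsection{Relic Density}

We consider standard freeze-out without coannihilation, as in Ref.~\cite{GuoHan}. Define $Y_\Phi=(y_\Phi^\dagger y_\Phi)_{11}$, $Y_\chi=(y_\chi^\dagger y_\chi)_{11}$ and
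\begin{equation}
A_\Phi=\frac{Y_\Phi m_{N1}}{m_{N1}^2+m_\phi^2},\qquad A_\chi=\frac{Y_\chi m_{N1}}{m_{N1}^2+m_\chi^2}.
\end{equation}
Summed over flavors, the $s$-wave cross sections of Ref.~\cite{GuoHan} are
\begin{align}
\sigma v_{\rm rel}(N_1\bar N_1\to\ell^+\ell^-)&=\sigma v_{\rm rel}(N_1\bar N_1\to\nu_L\bar\nu_L)=\frac{A_\Phi^2}{32\pi},\label{eq:annL}\\
\sigma v_{\rm rel}(N_1\bar N_1\to\nu_R\bar\nu_R)&=\sigma v_{\rm rel}(N_1N_1\to\nu_R\nu_R)=\frac{A_\chi^2}{32\pi}.
\end{align}
The total density of $N_1$ and $\bar N_1$ thus evolves with the effective cross section $(A_\Phi^2+A_\chi^2)/32\pi$. The observed abundance requires about $2.2\times10^{-26}\,{\rm cm^3s^{-1}}$~\cite{Steigman}. To leave room for the weak mass and velocity dependence, we use only that it exceeds $1.86\times10^{-26}\,{\rm cm^3s^{-1}}$. In terms of the fraction $b=A_\chi^2/(A_\chi^2+A_\Phi^2)$, this reads
\begin{equation}
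A_\chi\ge A_0\sqrt b,\qquad A_\Phi\ge A_0\sqrt{1-b},\qquad A_0=4\times10^{-4}~{\rm GeV}^{-1}.
\label{eq:relic}
\end{equation}

\subsection{Direct and Indirect Detection}

It is well known that a charged mediator gives Dirac DM a strongly constrained magnetic moment~\cite{BaiBerger,IbarraWild,Herrero,Kawamura}. Here we put this fact in the form of inequalities. Write the operator as $\frac12\mu_N\bar N_1\sigma^{\alpha\beta}N_1F_{\alpha\beta}$ and set $r=m_{N1}^2/m_\phi^2$. For negligible lepton masses, the one-loop result of Refs.~\cite{Herrero,GuoHan} becomes
\begin{equation}
|\mu_N|=\frac{eA_\Phi}{64\pi^2}(1+r)D(r),\qquad
D(r)=-\frac{2[r+\ln(1-r)]}{r^2}=\sum_{n\ge0}\frac{2r^n}{n+2}.
\label{eq:dipole}
\end{equation}
All lepton flavors add with the same sign. Since $D\ge1$,
\begin{equation}
|\mu_N|\ge\frac{eA_\Phi}{64\pi^2}\ge6.47\times10^{-10}\,(1-b)^{1/2}\mu_B.
\label{eq:mu1}
\end{equation}

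Heavy DM has a small number density, so we also need a bound on $\mu_N^2/m_{N1}$. Using $m_{N1}A_\Phi=Y_\Phi r/(1+r)$, we find
\begin{equation}
\frac{\mu_N^2}{m_{N1}}=\Big(\frac{e}{64\pi^2}\Big)^2\frac{A_\Phi^3}{Y_\Phi}\,\frac{(1+r)^3D(r)^2}{r}.
\end{equation}
The series for $(1+r)^3D^2$ has positive coefficients. The last fraction is therefore at least $1/r+13/3+76r/9\ge(13+2\sqrt{76})/3>10$. For perturbative couplings, $Y_\Phi\le4\pi$, it follows that
\begin{equation}
|\mu_N|\ge3.6\times10^{-10}\,(1-b)^{3/4}\Big(\frac{m_{N1}}{\rm TeV}\Big)^{1/2}\mu_B.
\label{eq:mu2}
\end{equation}

The long-range dipole--charge amplitude depends on the DM spin and does not interfere with the charge radius or with Higgs exchange~\cite{Anand}. For a nucleus with charge $Z$ and form factor $F_A$, and for DM speed $v_N$, it gives
\begin{equation}
\frac{d\sigma}{dE_R}\ge\frac{\alpha Z^2\mu_N^2}{E_R}\Big(1-\frac{v_{\min}^2}{v_N^2}\Big)F_A^2(E_R).
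\end{equation}
The threshold speed $v_{\min}$ decreases with $m_{N1}$. Eq.~\eqref{eq:mu2} is thus a floor on the event rate that does not fall with the DM mass.

For $b<0.1$, Eq.~\eqref{eq:mu1} gives $|\mu_N|>6.1\times10^{-10}\mu_B$. For comparison, PandaX-4T reached $4.8\times10^{-10}\mu_B$ at its most sensitive mass of a few tens of GeV~\cite{PandaX}. The limits weaken at higher masses, and we do not claim that this whole branch is excluded.

Eqs.~\eqref{eq:annL} and \eqref{eq:dipole} also bound the indirect signal for every $b$:
\begin{equation}
\sigma v_{\rm rel}(N_1\bar N_1\to\ell^+\ell^-)\le\frac{128\pi^3\mu_N^2}{e^2}
<4.5\times10^{-28}\,{\rm cm^3s^{-1}}\Big(\frac{\mu_N}{10^{-10}\mu_B}\Big)^2.
\end{equation}
The first inequality is saturated as $r\to0$.

\section{Dark Radiation}\label{sec:DR}

We now take $b\ge0.1$, which includes the typical points of Ref.~\cite{GuoHan}. Let $y_k$ be the $k$-th column of $y_\chi$. The unit vector $u=y_1/\sqrt{Y_\chi}$ is the $\nu_R$ flavor into which the DM annihilates.

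\subsection{Thermal History}

We make the following assumptions.
\begin{enumerate}
\item The Universe is radiation dominated and expands adiabatically, starting from a temperature far above all masses. It contains only the fields of the model.
\item The SM, the odd particles and the flavor $u$ are in equilibrium at a common temperature $T$ until $T_e=m_{N1}/10$, with negligible chemical potentials. Afterwards the $\nu_R$ may gain energy from the plasma, but do not lose energy to it.
\item Collision rates are given by tree-level amplitudes with vacuum masses.
\end{enumerate}
The second assumption is the usual setting for a thermal relic, since freeze-out occurs later, at $T\lesssim m_{N1}/20$. We assume nothing about the abundance of the two flavors orthogonal to $u$.

The model has at most $\bar g=106.75+4+1+\frac78(12+6)=127.5$ relativistic degrees of freedom. Define $T_0$ by writing the total entropy density as $(2\pi^2/45)\bar gT_0^3$. Then $T_0\le T$, and $T_0$ scales as the inverse of the scale factor. The variable $q=p/T_0$ is therefore constant for a freely redshifting momentum $p$.

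For $T\ge T_e\ge1$~GeV, the entropy and energy degrees of freedom satisfy $g_s\ge60$ and $g_\rho/g_s\le1.05$~\cite{Borsanyi}. With $M_P=2.435\times10^{18}$~GeV, the Hubble rate obeys
\begin{equation}
\mathcal H=\sqrt{\frac{\pi^2\bar g}{90}}\Big(\frac{g_\rho}{g_s}\Big)^{1/2}\Big(\frac{\bar g}{g_s}\Big)^{1/6}\frac{T_0^2}{M_P}\le\frac{T_0^2}{M_0},\qquad M_0=5.6\times10^{17}~{\rm GeV}.
\label{eq:hubble}
\end{equation}

Consider a $\nu_R$ flavor and its antiparticle at the time $t_e$ when $T=T_e$. By entropy conservation, a Fermi--Dirac spectrum with temperature $T_e$ or $T_0$ contributes to $\Delta N_{\rm eff}$ at least
\begin{equation}
\Delta_e=\Big(\frac{10.75}{g_e}\Big)^{4/3}>0.0468\qquad{\rm or}\qquad\Delta_0=\Big(\frac{10.75}{\bar g}\Big)^{4/3}>0.0369,
\label{eq:dilution}
\end{equation}
respectively. Here $g_e\le106.81$ counts the entropy at $T_e$ of everything except the $\nu_R$. The nonrelativistic odd particles add less than $0.06$ to its SM value.

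\subsection{Flavor Evolution}

At fixed $q$, the $3\times3$ occupation matrix $\rho$ of the $\nu_R$ obeys the standard relaxation equation~\cite{Weldon,SiglRaffelt,Bodeker}
\begin{equation}
\dot\rho=-i[h,\rho]-\tfrac12\{\Gamma,\rho-n_F(p/T)\},\qquad n_F(x)=\frac1{e^x+1}.
\label{eq:kinetic}
\end{equation}
In this equation the collision partners are taken in equilibrium. The Hermitian matrix $h$ describes oscillations in the medium, and we leave it arbitrary. Each process adds a positive semidefinite term to $\Gamma$, equal to the sum of its gain and loss rates. Antineutrinos obey the same equation with conjugate couplings.

The matrices $h(t)$ and $\Gamma(t)$ need not commute with each other or with themselves at other times, so one cannot follow the flavors separately. Nevertheless, the total occupation can be bounded. Suppose that
\begin{equation}
\Gamma(t)\succeq\gamma(t)\,\hat y\hat y^\dagger,\qquad K(q)\equiv\int_{t_i}^{t_e}\gamma\,dt,
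\label{eq:hyp}
\end{equation}
for some function $\gamma\ge0$, where $t_i$ is the initial time. We will construct $\gamma$ in the next subsection.

Let $W(t,t')$ solve $\partial_tW=-(ih+\Gamma/2)W$ with $W(t',t')=1$, and write $W_e=W(t_e,t_i)$. The solution of Eq.~\eqref{eq:kinetic} is
\begin{equation}
\rho(t_e)=W_e\rho(t_i)W_e^\dagger+\int_{t_i}^{t_e}dt\;n_F(p/T)\,W(t_e,t)\Gamma(t)W(t_e,t)^\dagger .
\end{equation}
The first term is positive semidefinite, and $n_F(p/T)\ge n_F(q)$. The matrix in the integrand is the $t$-derivative of $W(t_e,t)W(t_e,t)^\dagger$. Hence
\begin{equation}
\rho(t_e)\succeq n_F(q)\,(1-W_eW_e^\dagger).
\label{eq:rhoW}
\end{equation}

Let $w_1\ge w_2$ be the two largest eigenvalues of $W_eW_e^\dagger$. We bound them with the standard tools of volume contraction and majorization~\cite{Muldowney,Bhatia}. For $n=1,2$, take $X(t)=W(t,t_i)X_0$, where $X_0$ is a $3\times n$ matrix with orthonormal columns. The orthogonal projector $P=X(X^\dagger X)^{-1}X^\dagger$ has rank $n$. The matrix $h$ cancels in the derivative of $X^\dagger X$, and
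\begin{equation}
\frac{d}{dt}\ln\det(X^\dagger X)=-{\rm Tr}(P\Gamma)\le-\gamma\,{\rm Tr}(P\hat y\hat y^\dagger)\le-\gamma\sum_{i=1}^n\sigma_i^2 .
\end{equation}
Choose the columns of $X_0$ to be the leading right singular vectors of $W_e$. Integration then gives
\begin{equation}
w_1\le c_1,\qquad w_1w_2\le c_1c_2,\qquad c_i\equiv e^{-\sigma_i^2K}.
\end{equation}
These inequalities imply $w_1+w_2\le c_1+c_2$. This is immediate if $w_1\le c_2$. Otherwise $c_2<w_1\le c_1$, and
\begin{equation}
w_1+w_2\le w_1+\frac{c_1c_2}{w_1}=c_1+c_2+\frac{(w_1-c_1)(w_1-c_2)}{w_1}\le c_1+c_2 .
\end{equation}

Finally, we split ${\rm Tr}\,\rho$ into $u^\dagger\rho u=n_F(p/T_e)$ and the trace over the plane orthogonal to $u$. The trace of $W_eW_e^\dagger$ over any plane is at most $w_1+w_2$. Eq.~\eqref{eq:rhoW} therefore yields
\begin{equation}
{\rm Tr}\,\rho(t_e)\ge n_F(p/T_e)+n_F(q)\sum_{i=1}^2\Big(1-e^{-\sigma_i^2K(q)}\Big).
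\label{eq:trace}
\end{equation}
This step cannot be improved without more input. Equality holds if the two flavors start empty, $T=T_0$, $\Gamma=\gamma\hat y\hat y^\dagger$ commutes with $h$, and $u$ is the eigenvector belonging to $\sigma_3$.

\subsection{Production Rate}

Consider $\nu_R(p)\,\bar\nu_R(p')\leftrightarrow N_k\bar N_1$. There is one diagram, with $\chi$ exchanged in the $t$ channel. The antineutrino attaches to $\bar N_1$, so it has flavor $u$ and is in equilibrium. As a matrix in the flavor of the neutrino, the spin-summed squared amplitude is
\begin{equation}
\sum|\mathcal M|^2=y_ky_k^\dagger\;Y_\chi\,\frac{m_{Nk}^2-\hat t}{m_\chi^2-\hat t}\;\frac{m_{N1}^2-\hat t}{m_\chi^2-\hat t}.
\end{equation}
The momentum transfer $\hat t$ is negative because both neutrinos are massless. The two fractions are thus at least $d_k^2$ and $m_{N1}^2/m_\chi^2$, respectively. Since $Y_\chi m_{N1}^2/m_\chi^2\ge A_\chi m_{N1}$,
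\begin{equation}
\sum|\mathcal M|^2\succeq A_\chi m_{N1}\,d_k^2\,y_ky_k^\dagger
\end{equation}
at all energies and angles. The coefficient is the quantity fixed by the relic density. Moreover, $\sum_kd_k^2y_ky_k^\dagger=\hat y\hat y^\dagger$ is the matrix bounded by the neutrino masses.

Next we bound the statistical factor. Put $x_k=e^{-E_k/T}$ and $x_1=e^{-E_1/T}$ for the two heavy fermions, so that $x_kx_1\le e^{-p/T}$. Because $(1+x_k)(1+x_1)\le2(1+x_kx_1)$, the sum of the gain and loss factors satisfies
\begin{equation}
\frac{n_F(p'/T)\,(1+e^{-p/T})}{(1+x_k)(1+x_1)}\ge\frac12\,n_F(p'/T).
\end{equation}
Set $M=m_{N1}+m_{N3}$. For $s>M^2$, the two-body phase space of $N_k\bar N_1$ is at least $(1-M^2/s)/8\pi$ for each $k$. The antineutrino measure is $d^3p'/[(2\pi)^32p']=dp'\,ds/(16\pi^2p)$, with $p'\ge s/4p$. Including the flux factor $1/2p$ and integrating over $p'$, we obtain Eq.~\eqref{eq:hyp} with
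\begin{equation}
\gamma=\frac{A_\chi m_{N1}\,T}{512\pi^3p^2}\int_{M^2}^\infty ds\,\Big(1-\frac{M^2}{s}\Big)\ln\big(1+e^{-s/4pT}\big).
\label{eq:gamma}
\end{equation}

At fixed $p$ this rate grows with $T$, so replacing $T$ by $T_0$ gives a lower bound. Eq.~\eqref{eq:hubble} gives $dt\ge M_0|dT_0|/T_0^3$. The two integrals needed for $K$ are
\begin{equation}
\int_0^\infty\frac{dT_0}{T_0^4}\ln\big(1+e^{-s/4qT_0^2}\big)=2\sqrt\pi\,\eta\,\Big(\frac qs\Big)^{3/2},\qquad
\int_{M^2}^\infty\frac{ds}{s^{3/2}}\Big(1-\frac{M^2}{s}\Big)=\frac4{3M},
\label{eq:integrals}
\end{equation}
where $\eta=\sum_{n\ge1}(-1)^{n+1}n^{-5/2}=0.867$.

The first integral should in fact stop at $t_e$, where $s/4qT_0^2\ge100/q$. We keep only modes with $q\le20$. For these the omitted fraction is at most $\frac{2}{\sqrt\pi\eta}\int_5^\infty\sqrt z\,e^{-z}dz<0.03$. With Eq.~\eqref{eq:relic} we find
\begin{equation}
K(q)\ge\frac{0.97\,\eta\,M_0A_\chi m_{N1}}{192\,\pi^{5/2}M\sqrt q}\ge\frac1{\sigma_*^2\sqrt q},\qquad
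\sigma_*=\frac{4.3\times10^{-6}}{b^{1/4}}\sqrt{1+\frac{m_{N3}}{m_{N1}}}.
\label{eq:K}
\end{equation}
Both the mediator mass and the overall mass scale have dropped out.

\subsection{Bounds on $\Delta N_{\rm eff}$ and the Lightest Neutrino Mass}

We insert Eq.~\eqref{eq:K} into Eq.~\eqref{eq:trace} and integrate over momenta to get the energy density. With Eq.~\eqref{eq:dilution}, the result is
\begin{equation}
\Delta N_{\rm eff}\ge\Delta_e+\Delta_0\sum_{i=1}^2F\Big(\frac{\sigma_i^2}{\sigma_*^2}\Big),\qquad
F(x)=\frac{120}{7\pi^4}\int_0^{20}\frac{q^3\,dq}{e^q+1}\big(1-e^{-x/\sqrt q}\big).
\label{eq:Nsigma}
\end{equation}
The function $F$ is increasing, so Eq.~\eqref{eq:sigma} lets us replace the couplings by the neutrino masses. This is our main result:
\begin{equation}
\boxed{\;\Delta N_{\rm eff}\ge0.0468+0.0369\bigg[F\Big(\frac{m_{\nu1}^2}{m_*^2}\Big)+F\Big(\frac{m_{\nu2}^2}{m_*^2}\Big)\bigg]\;}
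\label{eq:main}
\end{equation}
where $m_*$ is $\epsilon v\sigma_*/16\pi^2$ rounded upwards,
\begin{equation}
m_*=\frac{4.8~{\rm keV}}{b^{1/4}}\;\|y_\Phi\|\,\frac{\mu}{m_\phi}\,\sqrt{1+\frac{m_{N3}}{m_{N1}}}.
\label{eq:mstar}
\end{equation}
Under the stated assumptions it holds for all textures, CP phases and mass spectra, and for both neutrino mass orderings.

A simple bound on $F$ follows from $z^2e^{-z}\le4e^{-2}$. The normalized weight $q^3n_F(q)$ has mean $q=4.11$, and less than $4\times10^{-6}$ of it lies above $q=20$. Hence
\begin{equation}
F(x)\ge1-\frac{2.23}{x^2}-4\times10^{-6}.
\label{eq:Fbound}
\end{equation}
If $m_{\nu1}\ge1.9\,m_*$, both values of $F$ in Eq.~\eqref{eq:main} exceed $0.82$, and then $\Delta N_{\rm eff}>0.107$. The limit~\eqref{eq:limit} therefore requires
\begin{equation}
m_{\nu1}<1.9\,m_*.
\label{eq:m1}
\end{equation}
The same argument applied to Eq.~\eqref{eq:Nsigma} gives $\sigma_1<1.9\,\sigma_*$, whatever the value of $\epsilon$. For comparable fermion masses, $\hat y$ must thus have a singular value of order $10^{-5}$ or less.

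The bound is stronger if each $m_{Nk}$ differs from $m_\chi$ by at least a factor of two. We can then use $\chi\leftrightarrow\bar N_k\nu_R$ or $N_k\leftrightarrow\chi\nu_R$. The spin-summed squared amplitude is $\delta_k\,y_ky_k^\dagger$, with $\delta_k=|m_\chi^2-m_{Nk}^2|$. Integrating over the energy $E$ of the lighter odd particle gives
\begin{equation}
\Gamma_{\rm dec}=\sum_k\frac{\delta_k\,y_ky_k^\dagger}{16\pi p^2}\int_{E_k^{\min}}^\infty dE\,\big[n_<(E)+n_>(E+p)\big],\qquad
E_k^{\min}=\frac{\delta_k}{4p}+\frac{p\,m_<^2}{\delta_k}.
\label{eq:dec}
\end{equation}
Here $n_<$ and $n_>$ are the equilibrium distributions of the lighter and the heavier particle. The bracket is at least $n_F(E/T)$ for either statistics. With $\bar m=\max(m_\chi,m_{N3})$, the mass separation implies $3m_\chi^2d_k^2=3m_<^2\le\delta_k\le\bar m^2$. Eq.~\eqref{eq:hyp} therefore also holds with
\begin{equation}
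\gamma=\frac{3m_\chi^2T}{16\pi p^2}\ln\big(1+e^{-\bar m^2/4pT-p/3T}\big).
\end{equation}

We again replace $T$ by $T_0$, and use $\ln(1+az)\ge a\ln(1+z)$ with $a=e^{-q/3}$. The first integral in Eq.~\eqref{eq:integrals} applies with $s=\bar m^2$. Its truncation error is unchanged because $\bar m\ge2m_{N1}$. Thus
\begin{equation}
K(q)\ge\frac{e^{-q/3}}{\sigma_d^2\sqrt q},\qquad
\sigma_d=\bigg(\frac{8\sqrt\pi\,\bar m^3}{0.97\times3\eta M_0m_\chi^2}\bigg)^{1/2}\simeq1.0\times10^{-7}\,\frac{\bar m}{m_\chi}\sqrt{\frac{\bar m}{\rm TeV}}.
\end{equation}
If $\sigma_1\ge8\sigma_d$, then $1-e^{-\sigma_i^2K}>0.904$ for $i=1,2$ and all $q\le7$. These modes carry more than $0.913$ of the thermal energy. The product exceeds $0.82$, which again violates Eq.~\eqref{eq:limit}. With Eq.~\eqref{eq:sigma} we conclude that
\begin{equation}
m_{\nu1}<0.9~{\rm keV}\times\epsilon\,\frac{\bar m}{m_\chi}\sqrt{\frac{\bar m}{\rm TeV}}.
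\label{eq:m1dec}
\end{equation}

As an illustration, take $b\simeq1$ and
\begin{equation}
m_{N1}=0.3~{\rm TeV},\quad m_\chi=0.6~{\rm TeV},\quad m_\phi=1~{\rm TeV},\quad m_{N2}=m_{N3}=1.5~{\rm TeV}.
\label{eq:spectrum}
\end{equation}
The typical values quoted in Ref.~\cite{GuoHan}, $\|y_\Phi\|=0.1$ and $\sin2\theta=10^{-7}$, correspond to $\epsilon=1.3\times10^{-8}$. Eq.~\eqref{eq:m1} then gives $m_{\nu1}<3\times10^{-4}$~eV, and Eq.~\eqref{eq:m1dec} gives $m_{\nu1}<4\times10^{-5}$~eV. The condition $\sum m_\nu<0.12$~eV used in that work allows values up to $0.03$~eV. Our bounds weaken linearly with $\epsilon$, and for this spectrum they cease to improve on that value at $\epsilon\simeq10^{-5}$.

A slightly tighter limit on $\Delta N_{\rm eff}$ constrains $m_{\nu2}$, which cannot be made small. Without BAO data, Ref.~\cite{GoldsteinHill} finds $\Delta N_{\rm eff}<0.0913$. For $m_{N1}\le300$~GeV one has $g_e\le93$~\cite{Borsanyi}, so the first term of Eq.~\eqref{eq:main} rises to $\Delta_e>0.0563$. Eq.~\eqref{eq:Fbound} then requires $m_{\nu2}<2.7\,m_*$. Oscillation data give $m_{\nu2}\ge8.6\times10^{-3}$~eV, and hence
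\begin{equation}
\frac{\epsilon}{b^{1/4}}\sqrt{1+\frac{m_{N3}}{m_{N1}}}>6\times10^{-7}.
\end{equation}
The point above fails this test even for $m_{\nu1}=0$. This last exclusion is statistically marginal, and limits on $N_{\rm eff}$ depend on the data set and on the nuclear rates~\cite{Akharman}. Eq.~\eqref{eq:main} itself can be compared with any such limit.

\section{A Surviving Texture and Its Collider Signature}\label{sec:LHC}

For $m_*\gg m_{\nu2}$, Eq.~\eqref{eq:main} guarantees only one thermal species. The following example shows that this case occurs, even with three massive neutrinos. Its numbers are leading-order estimates, and none of the bounds above depends on them.

Let $U_i$ be the columns of the PMNS matrix for normal ordering, and let $e_i$ be an orthonormal basis of $\nu_R$ flavors. Choose the columns of the Yukawa matrices as
\begin{equation}
y_\Phi=(y'U_3,\;yU_1,\;yU_2),\qquad y_\chi=(z_3e_3,\;z_1e_1,\;z_2e_2).
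\end{equation}
Eq.~\eqref{eq:Mnu} reproduces the observed mixing exactly, with $m_{\nu1}=yz_1\Lambda_2$, $m_{\nu2}=yz_2\Lambda_3$ and $m_{\nu3}=y'z_3\Lambda_1$. For the spectrum~\eqref{eq:spectrum} and $\sin2\theta=10^{-2}$, one has $\Lambda_1=5.4$~MeV and $\Lambda_{2,3}=10.1$~MeV. The values
\begin{equation}
y=0.1,\quad y'=1.2\times10^{-8},\quad z_1=1.0\times10^{-8},\quad z_2=1.3\times10^{-8},\quad z_3=0.8
\end{equation}
give $m_{\nu i}\simeq(10,13,51)$~meV and an effective annihilation cross section of $2.1\times10^{-26}\,{\rm cm^3s^{-1}}$. Eq.~\eqref{eq:meg} gives ${\rm Br}(\mu\to e\gamma)\simeq3\times10^{-15}$.

The flavors $e_1$ and $e_2$ are produced mainly by $N_{2,3}\to\chi\nu_R$. Integrating Eq.~\eqref{eq:dec} with $T=T_0$ and $\mathcal H=T^2/(6.5\times10^{17}\,{\rm GeV})$ gives
\begin{equation}
\int\Gamma_{ii}\,dt\le\frac{z_i^2\,[\zeta(5/2)+\eta]\times6.5\times10^{17}~{\rm GeV}}{8\sqrt{\pi q\,\delta_2}}\lesssim\frac{0.013}{\sqrt q},\qquad i=1,2.
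\end{equation}
Together they add less than $10^{-3}$ to $\Delta N_{\rm eff}$. In this texture $z_i\propto m_{\nu i}/\epsilon$, so the threshold for thermalization is linear in $\epsilon$. The scaling of our bounds with $\epsilon$ is therefore attained, although their coefficients are conservative.

Once the odd particles have become rare, the flavor $e_3$ couples to the SM only through loops. We estimate the induced $Z$ exchange to have strength $z_3^2\theta^2G_F/16\pi^2\sim10^{-7}G_F$, which is ineffective at GeV temperatures. Decoupling above $1$~GeV gives $\Delta N_{\rm eff}\lesssim0.08$, in agreement with both limits of Ref.~\cite{GoldsteinHill}.

The collider signature also changes. In the scan of Ref.~\cite{GuoHan}, where $\sin2\theta\le10^{-5}$, the leptonic decay of $\phi^\pm$ always dominates. Here the decays into $N_{2,3}$ are closed, and the width formulas of that work give
\begin{equation}
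\Gamma(\phi^+\to W^+\chi)\simeq2\times10^{-3}~{\rm GeV},\qquad
\sum_\ell\Gamma(\phi^+\to\ell^+N_1)\simeq2\times10^{-15}~{\rm GeV}.
\end{equation}
The singlet $\chi$ decays invisibly. Drell--Yan production of $\phi^+\phi^-$ thus leads to $W^+W^-+\slashed E_T$, and the slepton mass limits cannot be applied directly.

\section{Conclusion}\label{sec:con}

We have shown that no choice of Yukawa texture removes all signals of thermal $N_1$ dark matter in the scotogenic Dirac model. If $N_1$ annihilates mainly into SM leptons, its magnetic moment obeys Eqs.~\eqref{eq:mu1} and \eqref{eq:mu2}. Otherwise dark radiation obeys Eq.~\eqref{eq:main}. One right-handed neutrino is then always thermal, and the second and third follow as $m_{\nu2}$ and $m_{\nu1}$ pass the scale $m_*$. The present limit on $N_{\rm eff}$ thus forces $y_\chi$ to be nearly singular and bounds the lightest neutrino mass. It leaves room for textures with a single thermal species. A limit below $\Delta N_{\rm eff}=0.0468$ would close the whole branch with $b\ge0.1$.

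These results assume a standard thermal history and leading-order rates. They do not cover coannihilation, freeze-in DM, low reheating temperatures, late entropy production, or an odd sector that is out of equilibrium with the SM above $T=m_{N1}/10$.

\begin{thebibliography}{99}
\bibitem{Ma} E.~Ma, Phys.\ Rev.\ D 73 (2006) 077301 [hep-ph/0601225].
\bibitem{GuSarkar} P.-H.~Gu and U.~Sarkar, Phys.\ Rev.\ D 77 (2008) 105031 [arXiv:0712.2933].
\bibitem{FarzanMa} Y.~Farzan and E.~Ma, Phys.\ Rev.\ D 86 (2012) 033007 [arXiv:1204.4890].
\bibitem{GuoHan} S.-Y.~Guo and Z.-L.~Han, \emph{Observable signatures of scotogenic Dirac model}, arXiv:2005.08287.
\bibitem{Hundi} \emph{Lepton flavor violation in the Majorana and Dirac scotogenic models}, arXiv:2502.04733.
\bibitem{FIMP} \emph{Probing the scotogenic Dirac model with FIMP dark matter and $\Delta N_{\rm eff}$}, arXiv:2508.16362.
\bibitem{AbazajianHeeck} K.~N.~Abazajian and J.~Heeck, \emph{Observing Dirac neutrinos in the cosmic microwave background}, arXiv:1908.03286.
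\bibitem{LRX} X.~Luo, W.~Rodejohann and X.-J.~Xu, \emph{Dirac neutrinos and $N_{\rm eff}$}, parts I and II, arXiv:2005.01629 and arXiv:2011.13059.
\bibitem{Biswas} A.~Biswas, D.~Borah and D.~Nanda, \emph{Light Dirac neutrino portal dark matter with observable $\Delta N_{\rm eff}$}, arXiv:2103.05648.
\bibitem{Escalona} P.~Escalona, G.~Gambini, V.~Pereira, C.~A.~de~S.~Pires and F.~S.~Queiroz, \emph{$N_{\rm eff}$, radiative Dirac neutrinos, and flavor physics from leptoquarks}, arXiv:2611.14616.
\bibitem{Borah} D.~Borah, P.~Das and D.~Nanda, \emph{Observable $\Delta N_{\rm eff}$ in Dirac scotogenic model}, arXiv:2211.13168.
\bibitem{GoldsteinHill} S.~Goldstein and J.~C.~Hill, \emph{A 2\% determination of $N_{\rm eff}$ from primordial element abundance, cosmic microwave background, and baryon acoustic oscillation measurements}, arXiv:2603.13226.
\bibitem{HKL} P.~Hern\'andez, M.~Kekic and J.~L\'opez-Pav\'on, \emph{$N_{\rm eff}$ in low-scale seesaw models versus the lightest neutrino mass}, arXiv:1406.2961.
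\bibitem{BDP} W.~Buchm\"uller, P.~Di~Bari and M.~Pl\"umacher, \emph{Leptogenesis for pedestrians}, hep-ph/0401240.
\bibitem{MEG} MEG II collaboration, arXiv:2504.15711.
\bibitem{Steigman} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, Phys.\ Rev.\ D 86 (2012) 023506 [arXiv:1204.3622].
\bibitem{BaiBerger} Y.~Bai and J.~Berger, JHEP 08 (2014) 153 [arXiv:1402.6696].
\bibitem{IbarraWild} A.~Ibarra and S.~Wild, JCAP 05 (2015) 047 [arXiv:1503.03382].
\bibitem{Herrero} J.~Herrero-Garc\'ia, E.~Molinaro and M.~A.~Schmidt, \emph{Dark matter direct detection of a fermionic singlet at one loop}, arXiv:1803.05660.
\bibitem{Kawamura} J.~Kawamura, S.~Okawa and Y.~Omura, \emph{Current status and muon $g-2$ explanation of lepton portal dark matter}, arXiv:2002.12534.
\bibitem{Anand} N.~Anand, A.~L.~Fitzpatrick and W.~C.~Haxton, Phys.\ Rev.\ C 89 (2014) 065501 [arXiv:1308.6288].
\bibitem{PandaX} PandaX collaboration, Nature 618 (2023) 47.
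\bibitem{Borsanyi} S.~Borsanyi et al., Nature 539 (2016) 69 [arXiv:1606.07494].
\bibitem{Weldon} H.~A.~Weldon, Phys.\ Rev.\ D 28 (1983) 2007.
\bibitem{SiglRaffelt} G.~Sigl and G.~Raffelt, Nucl.\ Phys.\ B 406 (1993) 423.
\bibitem{Bodeker} D.~B\"odeker, M.~Sangel and M.~W\"ormann, \emph{Equilibration, particle production, and self-energy}, arXiv:1510.06742.
\bibitem{Muldowney} J.~S.~Muldowney, Rocky Mountain J.\ Math.\ 20 (1990) 857.
\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer (1997).
\bibitem{Akharman} M.~Akharman, N.~DePorzio, C.~Giovanetti and H.~Liu, \emph{The role of big bang nucleosynthesis in joint cosmological analyses}, arXiv:2609.12065.
\end{thebibliography}

\end{document}
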